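\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Su}{\mathbf{S}}
\newcommand{\HBU}{\mathsf{HBU}}
\newcommand{\WHBU}{\mathsf{WHBU}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Zo}{\mathsf{Z}_2^{\omega}}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\FIVE}{\Pi^1_1\text{-}\mathsf{CA}_0^{\omega}}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\QFDC}{\mathsf{QF}\text{-}\mathsf{DC}^{1,1}}
\newcommand{\PP}{(\mathsf{P})}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

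\begin{document}
\title[Vitali versus Heine-Borel]{On the separation of the Vitali and Heine-Borel covering theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders proved that the Vitali covering theorem $\WHBU$ does not imply the Heine-Borel theorem $\HBU$ over higher-order $\Pi^1_1$-comprehension, and conjectured the same over $\Zo$. We prove this conjecture, even in the presence of dependent choice and a realiser for $\WHBU$. They also asked whether, relative to some fixed type two functional, every realiser for $\WHBU$ computes a realiser for $\HBU$, and expected the answer `no'. We show that $\ZFC$ does not decide this question. The answer is `yes' under the Continuum Hypothesis, under Martin's axiom, and whenever $L$ has no $\omega$-Erd\H{o}s cardinal. The answer `no' is consistent relative to infinitely many measurable cardinals. Finally, their main computability result for the Suslin functional fails in $L$ for each of the higher functionals $\Su_k$, $k\geq 2$.
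\end{abstract}

\maketitle

\section{Introduction}
Covering almost all of the unit interval ought to be easier than covering all of it. Normann and Sanders examine this expectation in \cite{NS} for \emph{uncountable} coverings, in Kohlenbach's higher-order Reverse Mathematics (RM hereafter) and in Kleene's computability theory. The two covering principles are called $\WHBU$ and $\HBU$, and their realisers are called $\Lambda$-functionals and $\Theta$-functionals; definitions are in Section~\ref{prelim}.

Building on \cite{NSII, Nmeas}, they construct a $\Lambda$-functional that yields no new functions when added to the Suslin functional (\cite[Theorem 4.17]{NS}). They deduce that $\FIVE+\WHBU$ does not prove $\HBU$ (\cite[Theorem 4.21]{NS}) and make two conjectures. The first is that $\Zo+\WHBU$ does not prove $\HBU$. The second (\cite[Problem 1]{NS}) is that the following statement is false.
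\begin{itemize}
\item[$\PP$] There is a type two functional $F$ such that every $\Lambda$-functional, together with $F$, computes some $\Theta$-functional.
\end{itemize}
We know of no subsequent progress on either conjecture. In particular, the model behind the recent unprovability results for $\Zo$ in \cite{NSchoice} contains an injection from Cantor space to $\N$, and so refutes $\WHBU$ along with $\HBU$.

\smallskip

In Section \ref{weak}, we construct a weak $\Lambda$-functional for an \emph{arbitrary} type two functional, given suitable extensions of Lebesgue measure. This proves the first conjecture (Theorem \ref{RM}) and shows that $\neg\PP$ is consistent relative to infinitely many measurable cardinals. From \cite{NSII, NS} we take the idea of letting $\Lambda$ search a well-ordered list of sufficiently random points, as well as the passage to a model via the extensional collapse. The new ingredient is that the list and a counterexample to $\HBU$ are built together, which replaces the measure-theoretic uniformity results of \cite{Nmeas}.

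\smallskip

In Section \ref{strong}, we show that the second conjecture is not provable in $\ZFC$. We give one algorithm that computes a $\Theta$-functional from any $\Lambda$-functional, using a certain closure operator on Cantor space as an oracle (Theorem \ref{algo}). Such an operator exists unless there is an $\omega$-Erd\H{o}s cardinal in $L$. That type three computability is sensitive to the Continuum Hypothesis was already seen by Hartley (\cite{Hartley}). His theorem concerns functionals that are not countably based, and does not give $\PP$.

\smallskip

In Section \ref{concl}, we collect the resulting independence theorems and say what remains open.

\section{Preliminaries}\label{prelim}
We introduce the relevant parts of RM, computability theory, and set theory, in that order. The metatheory is $\ZFC$. We write $C=2^{\N}$ and $\m$ for the product measure on $C$ and its powers. As usual, $\bar fn$ is the initial segment of $f$ of length $n$, $[\sigma]$ is the set of extensions of $\sigma$ in $C$, and $(y)_k$ is the $k$-th column of $y\in\N^\N$. Elements of $\N^\N$ are also called reals.

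\subsection{Reverse Mathematics}
The base theory is $\RCAo$ from \cite{Koh}. The functional $\Su_k$ decides $\Sigma^1_k$-formulas in normal form, so $\Su_1$ is the Suslin functional, and $\Su_\omega$ is the join of all $\Su_k$. The system $\Zo$ is $\RCAo$ plus the existence of each $\Su_k$. For $\Psi:[0,1]\to\R^+$, put $I^\Psi_x=(x-\Psi(x),x+\Psi(x))$.
\begin{princ}[$\HBU$]
For every $\Psi$, finitely many of the $I_x^\Psi$ cover $[0,1]$.
\end{princ}
\begin{princ}[$\WHBU$]
For every $\Psi$ and $\eps>0$, finitely many of the $I^\Psi_x$ cover a part of $[0,1]$ of measure at least $1-\eps$.
\end{princ}
\begin{princ}[$\QFDC$]
If $\varphi$ is quantifier-free and $(\forall k^0, f^1)(\exists g^1)\varphi(k,f,g)$, then there is a sequence $(f_k)_{k\in\N}$ with $(\forall k^0)\varphi(k,f_k,f_{k+1})$.
\end{princ}
The last principle implies countable choice as in $\QFAC^{0,1}$. By \cite[Theorem 3.3]{NSIII}, $\HBU$ is equivalent to its version for Cantor space: for each $G^2$, finitely many of the sets $[\bar fG(f)]$ cover $C$.

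\subsection{Higher-order computability}
`Computable' refers to Kleene's schemes S1-S9 (\cite{Kleene, LN}). We use the recursion theorem, substitution of total computable objects, and the fact that an object of type level at most two defined by a term of G\"odel's $T$ is computable in the parameters of that term.
\begin{defi}
A countable set $Y\subseteq C$ is \emph{sufficient} for a partial functional $H$ if $H$ is defined on $Y$ and $\m(\bigcup_{f\in Y}[\bar fH(f)])=1$. A \emph{$\Lambda$-functional} maps each total $H^2$ to a sequence in $C$ whose range is sufficient for $H$. A \emph{$\Theta$-functional} maps each total $G^2$ to a finite sequence $f_0,\dots,f_l\in C$ with $\bigcup_{i\le l}[\bar f_iG(f_i)]=C$.
\end{defi}

\subsection{Random reals}
To add $\theta$ random reals $(r_\alpha)_{\alpha<\theta}$ is to force with the measure algebra $(\mathbb B,m)$ of $C^\theta$. We use the following standard facts (\cite{Sol70, Sol71, Jech}).
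\begin{itemize}
\item[(R1)] The algebra $\mathbb B$ is weakly homogeneous and preserves cofinalities. For $J\subseteq\theta$ in $V$, the remaining $r_\alpha$ are generic over $V[(r_\alpha)_{\alpha\in J}]$ for the corresponding measure algebra. Every new real lies in such a model with $J$ countable.
\item[(R2)] Let $\psi$ be a formula with parameters in a model $W$. There is a Borel set $B\subseteq C^n$ coded in $W$ such that for $\vec x$ random over $W$, we have $\vec x\in B$ if and only if $W[\vec x]\models\psi(\vec x)$.
\item[(R3)] Let $\mathcal U$ be a $\kappa$-complete non-principal ultrafilter on an uncountable $\kappa\leq\theta$. Solovay's construction (\cite{Sol71}) gives a name $\dot\mu$ for a $\kappa$-additive probability measure on all subsets of $\kappa$ such that, for each name $\dot X$ for such a subset and each $b\in\mathbb B$,
\[
\textstyle\int_b\dot\mu(\dot X)\,dm=m(b\wedge\bv{\alpha\in\dot X})\quad\text{for $\mathcal U$-almost all $\alpha<\kappa$.}
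\]
Here names for elements of $[0,1]$ are identified with measurable functions.
\end{itemize}

\section{Weak $\Lambda$-functionals and Reverse Mathematics}\label{weak}
We state our general construction theorem in Section \ref{fub} and prove it in Sections \ref{back} and \ref{constr}. Its hypothesis is verified in two models in Section \ref{exist}, and the application to RM is in Section \ref{appl}.

\subsection{Introduction: Fubini systems}\label{fub}
Each nested call to a $\Lambda$-functional introduces a new variable ranging over $C$. We give each level of nesting its own measure. Below, $C^0$ is a point, and $B_{\vec x}=\{y:(\vec x,y)\in B\}$.
\begin{defi}
A \emph{Fubini system} consists of complete probability measures $\mu_{n+1}$ on $C$ and $\nu_n$ on $C^n$, for $n\in\N$, such that the following hold for all $n$ and all $\nu_{n+1}$-measurable $B$.
\begin{itemize}
\item[(F1)] The measure $\mu_{n+1}$ extends $\m$, and a union of $\aleph_1$ many $\nu_n$-null sets is $\nu_n$-null.
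\item[(F2)] We have $\nu_{n+1}(B)=\int\mu_{n+1}(B_{\vec x})\,d\nu_n(\vec x)$, where the integrand is defined almost everywhere and measurable.
\item[(F3)] Some countable $Y\subseteq C$ meets $B_{\vec x}$ for $\nu_n$-almost all $\vec x$ with $\mu_{n+1}(B_{\vec x})>0$.
\end{itemize}
The system \emph{measures} $F^2$ if, for all $n$, every subset of $C^n$ that is ordinal definable from $F$ and a real is $\nu_n$-measurable.
\end{defi}
In the next theorem, \emph{$M$-computable} means total and computable in $\Lambda$, $F$, $G$, and finitely many elements of $M$.
\begin{thm}\label{main}
Suppose that some Fubini system measures $F^2$. Then there are a $\Lambda$-functional $\Lambda$, a functional $G^2$, and a countable $M\subset\N^\N$ as follows.
\begin{itemize}
\item[(a)] Every $M$-computable function $\N\to\N$ is in $M$.
\item[(b)] The sets $[\bar fG(f)]$ for $f\in M\cap C$ do not cover $C$.
\item[(c)] If $H$ and $H'$ are $M$-computable and agree on $M$, then $\Lambda(H)=\Lambda(H')$.
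\item[(d)] The structure $(\N,M)$ is an elementary substructure of $(\N,\N^\N)$.
\item[(e)] If $Z$ is $M$-computable and $(\forall k)(\forall f\in M)(\exists g\in M)(Z(k,f,g)=0)$, then some $y\in M$ satisfies $(\forall k)(Z(k,(y)_k,(y)_{k+1})=0)$.
\end{itemize}
In particular, no $\Theta$-functional is computable in $\Lambda$ and $F$.
\end{thm}
The last sentence follows from (a) and (b) by considering $\Theta(G)$. We fix $F$ and the Fubini system until the end of Section \ref{constr}.

\subsection{Background definitions and lemmas}\label{back}
A \emph{state} is a triple $s=(A_s,\preceq_s,q_s)$, where $\preceq_s$ is a well-ordering of $A_s\subseteq\N$ and $q_s:A_s\to\N^\N$. We call the elements of $A_s$ \emph{labels}. Let $M_s$ be the range of $q_s$, let $|s|$ be the order type of $\preceq_s$, and let $s|\xi$ be the initial segment of $s$ of type $\xi$. We write $s\sqsubseteq t$ if $s$ is an initial segment of $t$. Each state is coded by a real, and determines two partial functionals.

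\smallskip

First of all, we define a partial covering $G_s$. Coverings that avoid the code of a long ordering go back to \cite{N18}. View each $f\in C$ as a binary relation on $\N$. Let $K_s$ be the set of those $f\in C$ that are reflexive linear orderings of a subset of $\N$ with $(A_s,\preceq_s)$ as an initial segment. This set is closed and non-empty, and it shrinks as $s$ grows. For $f\in C\setminus K_s$, take the least $\xi$ with $f\notin K_{s|\xi}$, and let $G_s(f)$ be the least $n$ with $[\bar fn]\cap K_{s|\xi}=\emptyset$. We put $G_s(f)=0$ for $f\notin C$, and leave $G_s$ undefined on $K_s$.

If $f\in C$ is a linear ordering, let $\gamma(f)$ be the type of its largest well-ordered initial segment. For all other $f$, put $\gamma(f)=0$.

\smallskip

Secondly, we define $\Lambda_s$ on partial functionals $H$. For $a\in A_s$, put $Q_a=\{q_s(b):b\preceq_s a\}\cap C$. Then $\Lambda_s(H)$ is defined if and only if some $Q_a$ is sufficient for $H$. For the $\preceq_s$-least such $a$, the $i$-th term of $\Lambda_s(H)$ is $q_s(i)$ if $i\preceq_s a$ and $q_s(i)\in C$, and is $00\dots$ otherwise.
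\begin{lemma}\label{mono}
Let $s\sqsubseteq t$ be states.
\begin{itemize}
\item[(a)] The functional $G_t$ extends $G_s$, and $G_s(f)$ is defined if $\gamma(f)<|s|$. If $f\in C$ and $G_s(f)$ is defined, then $[\bar fG_s(f)]\cap K_s=\emptyset$.
\item[(b)] The value $\Lambda_s(H)$ depends only on the restriction of $H$ to $M_s$. If it is defined and $H'$ extends $H$, then $\Lambda_t(H')=\Lambda_s(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), note that $f\in K_s$ implies $\gamma(f)\geq|s|$; the rest is immediate. For (b), if $Q_a$ is sufficient for $H$, then $H$ and $H'$ agree on $Q_b$ for all $b\preceq_s a$. Hence the least suitable label is the same for both.
\end{proof}

Thirdly, we write $\{e\}(\vec f,\vec c)$ for a Kleene computation with function arguments $\vec f$ and number arguments $\vec c$, relative to oracles $F$, $G$, $\Lambda$, with one clause of S8 for each oracle. The \emph{$s$-computations} $\{e\}_s(\vec f,\vec c)$ are given by the same clauses, with $G_s$ for $G$ and $\Lambda_s$ for $\Lambda$, except that $\Lambda_s$ may be applied to a \emph{partial} functional $\lambda y.\{d\}_s(y,\vec f,\vec c)$. These clauses are monotone by Lemma \ref{mono}, and we take their least fixed point. A terminating $s$-computation keeps its value in every $t\sqsupseteq s$.

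A \emph{pattern} $p$ of arity $n$ is an expression $\{e\}(\vec u,\vec c)$ in which each entry of $\vec u$ is either one of the variables $x_1,\dots,x_n$ or a symbol $q(a)$ with $a\in\N$. Some argument places may be left open. We write $p_s(\vec x,\dots)$ for the result of the corresponding $s$-computation, where $q(a)$ denotes $q_s(a)$. The result is undefined if some such $a$ is not in $A_s$.

\smallskip

Finally, we list countably many \emph{requirements}. Each has an arity $n$ and assigns two sets $U_s,E_s\subseteq C^n$ to every state $s$.
\begin{itemize}
\item[(I)] Let $p$ have arity $n$ and one open number place. Then $U_s$ is the set of $\vec x$ for which $f_{\vec x}=\lambda k.p_s(\vec x,k)$ is total, and $E_s$ is the set of $\vec x\in U_s$ for which $G_s(f_{\vec x})$ is defined.
\item[(II)] Let $p$ have arity $n$ and one open function place, and put $H_{\vec x}=\lambda y.p_s(\vec x,y)$. Then $U_s$ is the set of $\vec x$ for which $H_{\vec x}$ is defined $\mu_{n+1}$-almost everywhere on $C$. The set $E_s$ consists of those $\vec x$ for which some subset of some $Q_a$, $a\in A_s$, is sufficient for $H_{\vec x}$.
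\item[(III)] Here $n=0$. Let $P_s(y)$ be one of the statements
\[
y=\lambda k.p_s(k),\qquad(\forall k)\big(p_s(k,(y)_k,(y)_{k+1})=0\big),\qquad\varphi(y,q_s(a_1),\dots,q_s(a_l)),
\]
where $p$ is a pattern of arity $0$ and $\varphi$ is a formula of second-order arithmetic. The last statement counts as false unless $a_1,\dots,a_l\in A_s$. Then $U_s$ is non-empty if and only if $P_s(y)$ holds for some $y\in\N^\N$, and $E_s$ is non-empty if and only if it holds for some $y\in M_s$.
\end{itemize}
In each case, $s\sqsubseteq t$ implies $E_s\subseteq E_t$. All these sets are measurable: the set $U_s$ in (II) by (F2), and the others because they are definable from $F$ and $s$. We call $s$ \emph{closed} if $U_s\setminus E_s$ is null for every requirement.

\begin{lemma}\label{ext}
For every state $s$ and every requirement, there is a non-empty countable well-ordered sequence of reals with the following property. If $t$ is obtained by appending this sequence to $s$, using any new labels, then $U_s\setminus E_t$ is null.
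\end{lemma}
\begin{proof}
For (I), the sets $\{\vec x\in U_s:\gamma(f_{\vec x})=\xi\}$, for $\xi<\omega_1$, are measurable and disjoint, so only countably many are non-null. By (F1), there is $0<\eta<\omega_1$ with $\gamma(f_{\vec x})<\eta$ for almost all $\vec x\in U_s$. By Lemma \ref{mono}, any sequence of length $\eta$ will do.

For (II), apply (F3) to each of the sets
\[
B^\sigma=\{(\vec x,y)\in C^{n+1}: y\in[\sigma]\wedge p_s(\vec x,y)=|\sigma|\},
\]
where $\sigma$ is a binary string, and let $Y$ be the union of the resulting countable sets. For almost all $\vec x\in U_s$, the non-null sections $B^\sigma_{\vec x}$ all meet $Y$, and their union has $\mu_{n+1}$-measure one. The corresponding sets $[\sigma]$ then have a union of $\m$-measure one, so a subset of $Y$ is sufficient for $H_{\vec x}$. Append an enumeration of $Y$, followed by one more real.

For (III), append a witness $y$ if there is one, and any real otherwise.
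\end{proof}

\subsection{The construction of a weak $\Lambda$-functional}\label{constr}
The supply of labels is only countable, so we cannot simply iterate Lemma \ref{ext}. Instead, we reserve labels for each possible gain in measure.
\begin{lemma}\label{closed}
There is a closed state.
\end{lemma}
\begin{proof}
Partition $\N$ into infinite sets $L_{R,r}$, indexed by requirements $R$ and rationals $r$. Call $s$ \emph{honest} if, whenever $A_s$ meets $L_{R,r}$, the set $E_s$ belonging to $R$ has measure greater than $r$. The empty state is honest. The union of a $\sqsubseteq$-chain of honest states is an honest state, since each $E_s$ grows with $s$. By Zorn's lemma, there is a maximal honest state $s$.

Suppose that $\nu_n(U_s\setminus E_s)>0$ for a requirement $R$, and pick a rational $r$ with $\nu_n(E_s)\leq r<\nu_n(E_s\cup U_s)$. By honesty, $L_{R,r}$ is disjoint from $A_s$. Append the sequence from Lemma \ref{ext} using labels from $L_{R,r}$. The resulting state $t$ has $\nu_n(E_t)>r$, so it is honest. This contradicts maximality.
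\end{proof}
Fix a closed state $s$ and put $M=M_s$. Let $G$ be any total extension of $G_s$. For total $H$, let $\Lambda(H)$ be $\Lambda_s(H)$ if this is defined, and any sequence sufficient for $H$ otherwise; such a sequence exists by compactness. Then $\Lambda$ is a $\Lambda$-functional.

Let $T_n^0$ be the set of $\vec x\in C^n$ that lie in $U_s\setminus E_s$ for no requirement of arity $n$. Define
\[
\textstyle T_n^{k+1}=\{\vec x\in T_n^k:\mu_{n+1}((T^k_{n+1})_{\vec x})=1\}\quad\text{and}\quad T_n=\bigcap_kT_n^k.
\]
By (F2), each $T_n$ has measure one; in particular $T_0=C^0$. If $\vec x\in T_n$, then $(\vec x,y)\in T_{n+1}$ for $\mu_{n+1}$-almost all $y$.
\begin{lemma}\label{capture}
Let $\vec x\in T_n$, and let each entry of $\vec f$ belong to $M$ or occur in $\vec x$.
\begin{itemize}
\item[(a)] If $\{e\}(\vec f,\vec c)=b$, then $\{e\}_s(\vec f,\vec c)=b$.
\item[(b)] If $H=\lambda y.\{d\}(y,\vec f,\vec c)$ is total, then $\Lambda(H)=\Lambda_s(H)$.
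\end{itemize}
\end{lemma}
\begin{proof}
We prove (a) by induction on the computation, for all $n$ and $\vec x$ at once. Only the applications of $G$ and $\Lambda$ need attention.

Suppose the last step applies $G$ to $f=\lambda k.\{d\}(\vec f,k,\vec c)$. By the induction hypothesis, $f=\lambda k.p_s(\vec x,k)$ for the corresponding pattern $p$. Thus $\vec x\in U_s$ for a requirement of kind (I). Hence $\vec x\in E_s$, so $G_s(f)$ is defined and equals $G(f)$.

Suppose the last step applies $\Lambda$ to the total functional $H=\lambda y.\{d\}(y,\vec f,\vec c)$, and put $H^*=\lambda y.\{d\}_s(y,\vec f,\vec c)$. By the induction hypothesis, $H^*(y)=H(y)$ whenever $y\in M$ or $(\vec x,y)\in T_{n+1}$. The second case shows that $\vec x\in U_s$ for a requirement of kind (II). Hence a subset of some $Q_a$ is sufficient for $H^*$. By the first case, $H^*$ and $H$ agree on all of $M$, so $Q_a$ is sufficient for both. Therefore $\Lambda(H)=\Lambda_s(H)=\Lambda_s(H^*)$, as required.

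The last paragraph, with (a) in place of the induction hypothesis, proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{capture} with $n=0$. An $M$-computable function has the form $\lambda k.p_s(k)$, so the first statement in (III) gives (a). For $f\in M\cap C$, the value $G_s(f)$ is defined by (I). Thus $[\bar fG(f)]$ misses the non-empty set $K_s$, which gives (b). Item (c) follows from Lemmas \ref{capture}(b) and \ref{mono}(b). Item (d) follows from the third statement in (III) and the Tarski-Vaught test.

For (e), take a pattern $p$ with $Z(k,f,g)=p_s(k,f,g)$ for all $f,g\in M$. Choose $f_0,f_1,\dots$ in $M$ with $Z(k,f_k,f_{k+1})=0$ for all $k$. This sequence witnesses the second statement in (III), so some $y\in M$ does too. Each $(y)_k$ is in $M$ by (a), so $y$ is as required.
\end{proof}

\subsection{The existence of Fubini systems}\label{exist}
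The first lemma needs no large cardinals. Extending Lebesgue measure to the definable sets of a random extension is an old idea; see \cite{Sacks}, and \cite{Friedman} for Fubini's theorem in such models.
\begin{lemma}\label{random}
After adding $\aleph_2$ random reals, there is a Fubini system that measures every $F^2$ which is ordinal definable from a real.
\end{lemma}
\begin{proof}
Put $W_\beta=V[(r_\alpha)_{\alpha<\beta}]$ for $\beta<\omega_2$. Call a tuple \emph{$\beta$-late} if it has the form $(r_{\alpha_1},\dots,r_{\alpha_n})$ with distinct $\alpha_i\geq\beta$. Let $B'$ be a Borel set coded in $W_\beta$. If $B'$ is null, it contains no $\beta$-late tuple. Otherwise it contains $\beta'$-late tuples for every $\beta'<\omega_2$, since a random sequence of tuples visits $B'$.

Call $B\subseteq C^n$ measurable if, for some Borel $B'$ and some $\beta$, the sets $B$ and $B'$ contain the same $\beta$-late tuples, and put $\nu_n(B)=\m(B')$. By the previous paragraph and the regularity of $\omega_2$, this is a well-defined probability measure extending $\m$. A set is null exactly when it has no $\beta$-late element for some $\beta$. So $\nu_n$ is complete and (F1) holds, where we put $\mu_{n+1}=\nu_1$.

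Now let $B\subseteq C^{n+1}$ be measurable via $B'$ and $\beta$, with $B'$ coded in $W_\beta$. If $\vec x$ is $\beta$-late, then $B_{\vec x}$ and $B'_{\vec x}$ contain the same sufficiently late $r_\alpha$, so $\nu_1(B_{\vec x})=\m(B'_{\vec x})$. Hence (F2) follows from Fubini's theorem for $B'$. For (F3), take $Y=\{r_{\beta+i}:i<\omega\}$. If $\vec x$ is $(\beta+\omega)$-late, then $(r_{\beta+i})_{i<\omega}$ is random over $W_\beta[\vec x]$. If moreover $\m(B'_{\vec x})>0$, some $r_{\beta+i}$ lies in $B'_{\vec x}$, and therefore in $B_{\vec x}$.

Finally, let $B\subseteq C^n$ be defined by a formula $\varphi$ from ordinals and a real in $W_\beta$. By (R1), a $\beta$-late $\vec x$ is in $B$ if and only if $W_\beta[\vec x]$ satisfies `adding $\aleph_2$ random reals forces $\varphi(\vec x)$'. By (R2), $B$ is measurable.
\end{proof}

\begin{lemma}\label{large}
Let $\kappa_1<\kappa_2<\cdots$ be measurable cardinals. After adding $\sup_n\kappa_n$ random reals, there is a Fubini system in which all sets are measurable.
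\end{lemma}
\begin{proof}
Let $\dot\mu$ be as in (R3) for $\kappa=\kappa_n$, and let $\mu_n$ be the image of this measure under $\alpha\mapsto r_\alpha$. Each $b\in\mathbb B$ is independent of all but countably many $r_\alpha$. So (R3) gives $\mu_n([\sigma])=2^{-|\sigma|}$, and $\mu_n$ extends $\m$. Define the $\nu_n$ on all sets by the formula in (F2). Then (F1) follows by induction on $n$, as each $\mu_n$ is $\kappa_n$-additive.

Since $\nu_n$ concentrates on a set of size less than $\kappa_{n+1}$, (F3) follows from this claim: in the setting of (R3), any $\lambda<\kappa$ sets of positive measure are all met by a single countable set.

To prove the claim, take names $\dot X_\xi$ for $\xi<\lambda$. Working in $V$, we choose $\alpha_0,\alpha_1,\ldots<\kappa$ recursively. For $\xi<\lambda$ and rational $\eps\in(0,1)$, put
\[
\textstyle b_i^{\xi,\eps}=\bv{\dot\mu(\dot X_\xi)\geq\eps}\wedge\bigwedge_{l<i}\bv{\alpha_l\notin\dot X_\xi}.
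\]
By (R3) and the $\kappa$-completeness of $\mathcal U$, we can choose $\alpha_i$ such that
\[
m(b_i^{\xi,\eps}\wedge\bv{\alpha_i\in\dot X_\xi})\geq\eps\cdot m(b_i^{\xi,\eps})\quad\text{for all $\xi$ and $\eps$.}
\]
Then $m(b_i^{\xi,\eps})\leq(1-\eps)^i$, so $\bigwedge_ib_i^{\xi,\eps}=0$. It is therefore forced that $\{\alpha_i:i\in\N\}$ meets each $\dot X_\xi$ of positive measure.
\end{proof}

\subsection{An application to Reverse Mathematics}\label{appl}
We now prove the first conjecture from \cite{NS}.
\begin{thm}\label{RM}
The system $\Zo+\WHBU$ does not prove $\HBU$. This remains true if we add $\QFDC$, induction for all formulas, and the existence of a $\Lambda$-functional.
\end{thm}
\begin{proof}
The theorem is an arithmetical statement, so it suffices to prove it in the forcing extension from Lemma \ref{random}. There, apply Theorem \ref{main} to the definable functional $F=\Su_\omega$, and obtain $\Lambda$, $G$, and $M$.

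Let $D_\sigma$ be the set of objects of type $\sigma$ in the full type structure that are denoted by closed terms of G\"odel's $T$, with constants for $\Lambda$, $F$, $G$, Feferman's search operator, and the elements of $M$. Objects of type level at most two in this structure are $M$-computable, so $D_1=M$ by item (a). Let $\sim_0$ be equality, and for $\phi,\psi\in D_{\sigma\to\tau}$ put
\[
\phi\sim_{\sigma\to\tau}\psi\iff(\forall u,v\in D_\sigma)(u\sim_\sigma v\to\phi u\sim_\tau\psi v).
\]
Each constant is related to itself. This is standard for the combinators and recursors, clear for the added constants of type at most two, and true of $\Lambda$ by item (c). By induction on terms, each $\sim_\sigma$ is an equivalence relation on $D_\sigma$. The quotient $\mathcal M$ is an extensional model of G\"odel's $T$ whose first two levels are $\N$ and $M$.

The model $\mathcal M$ satisfies full induction because its numbers are standard. It satisfies $\QFAC^{1,0}$ because it contains the search operator, so it is a model of $\RCAo$. By item (d), the restriction of $\Su_k$ satisfies its defining axiom in $\mathcal M$. Item (e) gives $\QFDC$. The functional $\Lambda$ is a $\Lambda$-functional in $\mathcal M$, since `a given sequence of basic open sets has a union of measure one' is arithmetical.

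For $\WHBU$, let $\Psi$ be given in $\mathcal M$, and put $r(f)=\sum_if(i)2^{-i-1}$. Use the search operator to define $H$ such that $2^{-H(f)}<\Psi(r(f))$ for $f\in M\cap C$, and let $\Lambda(H)=(f_i)_{i\in\N}$. The map $r$ preserves measure and sends $[\bar f_iH(f_i)]$ into $I^\Psi_{r(f_i)}$. Hence finitely many of these intervals cover a part of $[0,1]$ of measure at least $1-\eps$.

Finally, let $f_0,\dots,f_l\in M\cap C$. By item (b), the clopen set $\bigcup_{i\leq l}[\bar f_iG(f_i)]$ is not all of $C$. It therefore misses an eventually zero sequence, and that sequence is in $M$. So $\HBU$ fails in $\mathcal M$.
\end{proof}

\section{Computing a $\Theta$-functional from a $\Lambda$-functional}\label{strong}
We now turn to $\PP$. We introduce the required oracle in Section \ref{nc}, give the algorithm in Section \ref{alg}, and construct such oracles in Section \ref{ncex}.

\subsection{Introduction: null closures}\label{nc}
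A \emph{finitary closure operator} satisfies $X\subseteq\cl(X)=\cl(\cl(X))$, and $\cl(X)$ is the union of the $\cl(a)$ for finite $a\subseteq X$.
\begin{defi}
A \emph{null closure} is a finitary closure operator on $C$ such that:
\begin{itemize}
\item[(N1)] we have $\cl(\emptyset)=\emptyset$, and $\cl(a)$ is $\m$-null for every finite $a$;
\item[(N2)] for every sequence $x_1,x_2,\dots$ in $C$, there are $i<n$ with $x_i\in\cl(\{x_{i+1},\dots,x_n\})$.
\end{itemize}
A functional $F^2$ \emph{represents} $\cl$ if it computes $\exists^2$ and the following, uniformly in $x_1,\dots,x_n$: the characteristic function of $\cl(\{x_1,\dots,x_n\})$, and for each $k$, a set of strings whose neighbourhoods cover this set and have a union of measure at most $2^{-k}$.
\end{defi}
By the Axiom of Choice, every null closure is represented by some $F^2$.
\begin{thm}\label{algo}
If $F$ represents a null closure, then a $\Theta$-functional is computable in $F$ and $\Lambda$, uniformly in the $\Lambda$-functional $\Lambda$. In particular, $\PP$ holds if there is a null closure.
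\end{thm}

\subsection{The algorithm}\label{alg}
Fix $F$, $\Lambda$, and an input $G^2$. In this section, `computable' means computable in these three objects, uniformly. Functionals on $C$ are extended to $\N^\N$ by composing with the pointwise sign map. We first describe a transfinite process that produces a finite sub-covering, and then use $\Lambda$ to compute its outcome.

\smallskip

First of all, we run Borel's proof of compactness (\cite{Borel}). Let $f_\xi$ be the lexicographically least point of $C\setminus\bigcup_{\eta<\xi}[\sigma_\eta]$, and put $\sigma_\xi=\bar f_\xi G(f_\xi)$. The strings $\sigma_\xi$ are distinct, so $C$ is covered at some countable stage $\alpha>0$. For $\xi<\alpha$, let the \emph{tag} $k_\xi\in\N$ be the code of $\sigma_\xi$.

\smallskip

Secondly, we attach a point $y_\xi\in C$ to each stage $\xi\leq\alpha$, in the manner of Zermelo's well-ordering argument. Given $y_\eta$ for $\eta<\xi$, put
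\[
P_\xi=\{y_\eta:\eta<\xi\}\quad\text{and}\quad Z_\xi=\cl(P_\xi).
\]
Then $Z_\xi=\bigcup_{\eta<\xi}Z_{\eta+1}$. The \emph{record} $t_\xi$ is the real that canonically codes the set $\{k_\eta:\eta<\xi\}$, its ordering by stages, and the map $k_\eta\mapsto(f_\eta,y_\eta)$.

For $\eta<\xi$, a fixed algorithm computes from $t_{\eta+1}$ a set $O_\eta$ of strings whose neighbourhoods cover $Z_{\eta+1}$ and have a union of measure at most $2^{-k_\eta-2}$. For $z\in Z_{\eta+1}\setminus Z_\eta$, let $h(z)$ be the least $j$ with $\bar zj\in O_\eta$, and note that $h(z)>0$. Let $H_\xi$ equal $h$ on $Z_\xi$ and $0$ elsewhere. As the tags are distinct,
\[
\textstyle\m\big(\bigcup_{z\in Z_\xi}[\bar zH_\xi(z)]\big)\leq\sum_k2^{-k-2}=\frac12.
\]
So $\Lambda(H_\xi)$ has a term outside $Z_\xi$. Write $c(H)$ for the first term $y$ of $\Lambda(H)$ with $H(y)=0$, and define
\begin{equation}\label{yxi}
y_\xi=c(H_\xi)\notin Z_\xi.
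\end{equation}
From $t_\xi$ we can decide whether $\xi=\alpha$, decide membership in $Z_\xi$, and compute $H_\xi$. If $\xi<\alpha$, we can also compute $t_{\xi+1}$. The difficulty is to reach $t_\alpha$ without knowing a bound on $\alpha$.

\smallskip

Thirdly, say that $\vec x=(x_1,\dots,x_n)\in C^n$ \emph{stops at} $\xi\leq\alpha$ if $\xi=\alpha$ or
\[
x_i\in\cl(P_\xi\cup\{x_{i+1},\dots,x_n\})\quad\text{for some }i\leq n.
\]
This is decidable from $\vec x$ and $t_\xi$, and persists as $\xi$ increases. Let $\rho(\vec x)$ be the least stage at which $\vec x$ stops. For $z\in Z_\alpha$, let $\eps(z)$ be the least $\xi$ with $z\in Z_\xi$; this is a successor ordinal.

\begin{lemma}\label{entry}
Suppose $\rho=\rho(\vec x)>0$. Let $\delta=\rho$ if $\rho$ is a limit, and $\delta=\rho-1$ otherwise. Let $z\in C$ and $\xi=\rho(\vec x,z)$. Then $z\in Z_\delta$ if and only if $z\in Z_\xi$ and $\vec x$ does not stop at $\xi$. In this case, $\xi=\eps(z)$.
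\end{lemma}
\begin{proof}
If $\vec x$ does not stop at $\xi$, then $\xi\leq\delta$, which gives one direction. Conversely, let $z\in Z_\delta$. Since $\eps(z)\leq\delta$ is a successor, $\eps(z)<\rho$. The tuple $(\vec x,z)$ stops at $\eps(z)$. Suppose it stops at some $\eta<\eps(z)$. As $\eta\neq\alpha$ and $z\notin Z_\eta$, there is $i\leq n$ with
\[
x_i\in\cl(P_\eta\cup\{x_{i+1},\dots,x_n,z\})\subseteq\cl(P_{\eps(z)}\cup\{x_{i+1},\dots,x_n\}),
\]
where the inclusion holds because $z\in\cl(P_{\eps(z)})$. Then $\vec x$ stops at $\eps(z)<\rho$, which is impossible. Hence $\xi=\eps(z)<\rho$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algo}]
We compute $R(\vec x)=t_{\rho(\vec x)}$ by the recursion theorem. If $\vec x$ stops at $0$, output the empty record $t_0$. By (N2), the tree of the remaining tuples is well-founded. It therefore suffices to compute $R(\vec x)$ from $\lambda z.R(\vec x,z)$ when $\rho(\vec x)>0$.

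Let $\delta$ be as in Lemma \ref{entry}. By that lemma, one call to $R(\vec x,z)$ decides whether $z\in Z_\delta$, and if so yields $t_{\eps(z)}$ and hence $h(z)$. So the following functionals are total and computable, uniformly in $k\in\N$:
\[
H^k(z)=\begin{cases}h(z)&\text{if $z\in Z_\delta$ and $k$ is not a tag in $t_{\eps(z)}$,}\\0&\text{otherwise.}\end{cases}
\]
There are two cases, and we use \eqref{yxi} in both.
\begin{itemize}
\item Suppose $k=k_\eta$ with $\eta<\delta$. For $z\in Z_\delta$, the tag $k$ is absent from $t_{\eps(z)}$ exactly when $\eps(z)\leq\eta$. Thus $H^k=H_\eta$, and $c(H^k)=y_\eta$ lies in $Z_\delta$ with $\eps(y_\eta)=\eta+1$.
\item Suppose $k$ is not a tag in $t_\delta$. Then $H^k=H_\delta$, and $c(H^k)=y_\delta\notin Z_\delta$.
\end{itemize}
Hence one call to $R(\vec x,c(H^k))$ decides whether $k$ is a tag in $t_\delta$. If it is, say $k=k_\eta$, the call also returns $t_{\eta+1}$. Doing this for all $k$ computes $t_\delta$. Output $t_\delta$ if $\vec x$ stops at $\delta$, and $t_{\delta+1}$ otherwise. In both cases the output is $R(\vec x)$.

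The empty tuple stops only at $\alpha$, so we have computed $t_\alpha$. Search this record for finitely many strings $\sigma_\xi$ whose neighbourhoods cover $C$, and let $\Theta(G)$ list the corresponding points $f_\xi$.
\end{proof}

\subsection{The existence of null closures}\label{ncex}
Recall that $\kappa\to(\omega)^{<\omega}$ says that each $g:[\kappa]^{<\omega}\to2$ has an infinite \emph{homogeneous} set $X$, i.e.\ one such that $g$ is constant on each $[X]^n$. An $\omega$-Erd\H{o}s cardinal exists if and only if some $\kappa$ has this property.

The combinatorics behind (b) and (c) below is known from the study of the free subset property (\cite{DP, Koepke}), and the argument for (c) is essentially Silver's (\cite{Silver}). We include proofs in the form we need.
\begin{thm}\label{exists}
Each of the following implies that there is a null closure.
\begin{itemize}
\item[(a)] Every subset of $C$ of size less than $2^{\aleph_0}$ is null.
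\item[(b)] The space $C$ is a union of $\aleph_n$ null sets, for some $n\in\N$.
\item[(c)] The space $C$ is a union of $\kappa$ null sets, where $\kappa\to(\omega)^{<\omega}$ fails in $L$.
\end{itemize}
\end{thm}
\begin{proof}
For (a), well-order $C$ in type $2^{\aleph_0}$ and let $\cl(X)$ be the downward closure of $X$. Then (N2) holds because there is no infinite descending sequence.

For (b) and (c), fix $\iota:C\to\kappa$ with null fibres, where $\kappa=\omega_n$ in case (b). It suffices to find a finitary closure operator $\cl_0$ on $\kappa$ such that finite sets have countable closures and there is no infinite strictly descending chain of closed sets. Indeed, put $\cl(X)=\iota^{-1}[\cl_0(\iota[X])]$ for non-empty $X$, and $\cl(\emptyset)=\emptyset$. Then (N1) is clear, and (N2) follows because the sets $\cl_0(\{\iota(x_j):j\geq i\})$ stabilise.

\smallskip

In case (b), $\cl_0$ is the closure under countably many operations, which we define by induction on $n$. On $\omega$, take all constants. On $\omega_{n+1}$, fix injections $e_\beta:\beta\to\omega_n$. To the operations for $\omega_n$, add $(\beta,\zeta)\mapsto e_\beta(\zeta)$ and $(\beta,\zeta)\mapsto e_\beta^{-1}(\zeta)$, with value $0$ wherever an operation is undefined. Suppose $X'\subseteq X$ are closed and $X'\cap\omega_n=X\cap\omega_n$. If $\zeta\in X$ and $\zeta<\beta\in X'$, then $e_\beta(\zeta)\in X'$, so $\zeta\in X'$. Thus $X'$ is an initial segment of $X$. In a descending chain of closed sets, the traces on $\omega_n$ stabilise by induction. From then on the chain consists of initial segments of a well-ordering, so it stabilises too.

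\smallskip

In case (c), let $g$ be the $<_L$-least counterexample to $\kappa\to(\omega)^{<\omega}$ in $L$. By the absoluteness of well-foundedness, $g$ has no infinite homogeneous set in $V$ either. Let $N(X)\prec L_{\kappa^+}$ be the set of elements definable from $X\cup\{\kappa\}$, and put $\cl_0(X)=N(X)\cap\kappa$. Note that $g$ is definable from $\kappa$.

Suppose $X_0\supsetneq X_1\supsetneq\cdots$ are closed, and let $\pi_i:N(X_i)\to L_{\gamma_i}$ be the transitive collapse. The ordinals $\gamma_i$ and $\pi_i(\kappa)$ do not increase with $i$, so fix $i$ beyond which they are constant. Then $j=\pi_i\circ\pi_{i+1}^{-1}$ is an elementary embedding of $L_{\gamma_i}$ into itself that fixes $\bar\kappa=\pi_i(\kappa)$ and $\bar g=\pi_i(g)$. Since $X_{i+1}\neq X_i$, there is a least $\lambda_0<\bar\kappa$ moved by $j$. The ordinals $\lambda_l=j^l(\lambda_0)$ increase and stay below $\bar\kappa$.

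For finite $u\subseteq\lambda_0$ and finite $v\subseteq\{\lambda_l:l\in\N\}$, we have $\bar g(u\cup v)=\bar g(u\cup j(v))$. Applying $j^{l_0}$ to this statement, quantified over $u$, gives the same equation for all finite $u\subseteq\lambda_{l_0}$ and $v\subseteq\{\lambda_l:l\geq l_0\}$. So the colour of a finite set of the $\lambda_l$ does not change when a final segment is shifted up by one. Every $n$-element set of the $\lambda_l$ arises from $\{\lambda_0,\dots,\lambda_{n-1}\}$ by such shifts. Hence $\{\pi_i^{-1}(\lambda_l):l\in\N\}$ is homogeneous for $g$, a contradiction.
\end{proof}

\section{Discussion and conclusion}\label{concl}
We combine the two previous sections in Section \ref{ind} and state two open problems in Section \ref{open}.

\subsection{Two independence results}\label{ind}
First of all, we obtain the answer to \cite[Problem 1]{NS}.
\begin{thm}\label{final}~
\begin{itemize}
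\item[(a)] The statement $\PP$ follows from each of the Continuum Hypothesis, Martin's axiom, and $2^{\aleph_0}<\aleph_\omega$.
\item[(b)] If $\PP$ fails, then there is an $\omega$-Erd\H{o}s cardinal in $L$.
\item[(c)] If $\ZFC$ is consistent with infinitely many measurable cardinals, then it is consistent with $\neg\PP$.
\end{itemize}
\end{thm}
\begin{proof}
Items (a) and (b) follow from Theorems \ref{algo} and \ref{exists}, since Martin's axiom makes all sets of size less than $2^{\aleph_0}$ null, and $C$ is a union of $2^{\aleph_0}$ singletons. Item (c) follows from Lemma \ref{large} and Theorem \ref{main}.
\end{proof}
By item (b), some large cardinal assumption is unavoidable in item (c).

\smallskip

Secondly, for the comprehension functionals no large cardinals are needed. The next result shows that the Suslin functional is the last $\Su_k$ for which $\ZFC$ proves the analogue of \cite[Theorem 4.17]{NS}.
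\begin{cor}
Let $k\geq2$, and assume that $\ZFC$ is consistent. The existence of a $\Lambda$-functional that, together with $\Su_k$, computes no $\Theta$-functional is independent of $\ZFC$. If $V=L$, then every $\Lambda$-functional, together with $\Su_k$, computes a function that is not computable in $\Su_k$.
\end{cor}
\begin{proof}
Such a $\Lambda$-functional exists in the model of Lemma \ref{random}, by Theorem \ref{main}. Now assume $V=L$, so that downward closure under $\leq_L$ is a null closure. The map sending $x\in C$ to the $<_L$-least enumeration of $\{y\in C:y\leq_Lx\}$ has a $\Sigma^1_2$ graph, and is therefore computable in $\Su_2$. Hence $\Su_k$ represents this null closure. By Theorem \ref{algo}, every $\Lambda$-functional computes a $\Theta$-functional relative to $\Su_k$.

For the last sentence, any $\Theta$-functional together with $\Su_1$ computes Gandy's Superjump (see \cite[\S4.1]{NS} and \cite{N18}). The Superjump applied to $\Su_k$ solves the halting problem for $\Su_k$.
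\end{proof}

\subsection{Open problems}\label{open}
The bounds in Theorem \ref{final} do not match, and we have not been able to close the gap.
\begin{problem}
What is the exact consistency strength of $\neg\PP$?
\end{problem}
In \cite{NSchoice}, the uncountability of $\R$ is shown to be unprovable in $\Zo$ even with $\QFAC^{1,1}$ added. Our model is only shown to satisfy dependent choice.
\begin{problem}
Does $\Zo+\QFAC^{1,1}+\WHBU$ prove $\HBU$?
\end{problem}

\end{document}
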